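\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
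\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fM}{\mathfrak M}

\title[Singular families over Fano varieties]{Singular families of canonically polarized varieties over log Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective dlt pair with $-(K_X+\Delta)$ ample. We consider families of canonically polarized varieties over $X\setminus\Supp\lfloor\Delta\rfloor$ which are smooth near the boundary, and whose fibers may have isolated log canonical hypersurface singularities elsewhere. We show that the variation of such a family is at most the largest Tjurina number of a fiber. For smooth families this is the isotriviality theorem of Lohmann.

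The main step is to prove that the family is isotrivial along every complete curve of singular fibers on which the singularities stay the same. This holds for all log canonical pairs with $-(K_X+\Delta)$ nef.

We also show that a family over $\bP^N$ is isotrivial if every single singular point of a fiber has Tjurina number less than $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction and main results}
Let $f:\sY\to U$ be a family of canonically polarized varieties over a complex quasi-projective variety. Its variation $\Var(f)$ is the dimension of the image of the moduli map. Lohmann proved in \cite[Theorem 1.1]{Loh13} that a smooth family has variation zero if $U$ is obtained from a dlt log Fano pair by removing the reduced boundary and a subset of codimension two. Later work has gone in two directions.
\begin{enumerate}
\item The base can be more general. Building on work of Campana and P\u aun, Taji \cite{Taj16} proved isotriviality over every base that is special in the sense of Campana.
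\item The fibers can be more general. Isotriviality or Viehweg hyperbolicity is known for smooth families with good minimal models \cite{PS17}, for log smooth families of klt pairs of general type \cite{WW20}, and for Whitney equisingular families with Gorenstein rational singularities and good minimal models \cite{Par22}.
\end{enumerate}
In all these results the family does not degenerate over $U$. Without such a hypothesis isotriviality fails, as a Lefschetz pencil of hypersurfaces shows. A pencil has only one parameter, however, and so does the deformation space of its worst singularity, a node. We will see that this is a general phenomenon: over a log Fano base, the singularities of a single fiber bound the variation of the whole family.

We call a flat projective family \emph{admissible} if its fibers are connected, reduced and semi log canonical, have only isolated hypersurface singularities, and have ample dualizing sheaf. Examples are families of stable curves, of canonical models of surfaces, and of canonically polarized Gorenstein terminal threefolds. The general fiber may be singular. The \emph{discriminant} of $f$ is the set of points with singular fiber. We write $\tau(f)$ for the largest total Tjurina number of a fiber. If all singularities are nodes, this is the largest number of nodes on a fiber.

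\begin{thm}[Variation Theorem]\label{thm:var}
Let $(X,\Delta)$ be a projective dlt pair with an effective $\bR$-divisor $\Delta$ such that $-(K_X+\Delta)$ is ample, and let $T\subset X$ be closed of codimension at least two. Let $f$ be an admissible family over $X\setminus(T\cup\Supp\lfloor\Delta\rfloor)$ whose discriminant is closed in $X$. Then
\[
\Var(f)\leq\tau(f).
\]
\end{thm}

Lohmann's theorem is the case $\tau(f)=0$. The condition on the discriminant is automatic if the family is defined on all of $X$, and it cannot be omitted in general. For $\tau(f)\leq 6$ the bound is attained in every fiber dimension $n\geq2$, see Example~\ref{ex:linear}. For simple singularities there is a refinement which is sharp for every value of the variation, see Corollary~\ref{cor:simple}.

A dimension count shows that a family with $\Var(f)>\tau(f)>0$ varies along a complete curve on which the analytic types of the singularities are constant. We call such a curve \emph{isosingular}. The known hyperbolicity results say at most that this curve has genus at least two, and a Fano variety contains many curves of large genus. The missing ingredient is the following theorem, which also covers log Calabi--Yau bases.

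\begin{thm}[Isosingular Curve Theorem]\label{thm:curve}
Let $(X,\Delta)$ be a projective log canonical pair with an effective $\bR$-divisor $\Delta$ such that $-(K_X+\Delta)$ is nef. Let $f$ be an admissible family over a dense open set $U\subset X$, with discriminant $D$. Assume that $U=X$, or that $D$ is non-empty and closed in $X$. Then
\begin{enumerate}
\item the family is isotrivial on every isosingular curve in $D$, and on every isosingular curve if $U=X$,
\item the inequality $\Var(f)\leq\tau(f)$ holds.
\end{enumerate}
\end{thm}

Over projective space the number of singular points on a fiber plays no role, and we obtain isotriviality.

\begin{thm}[Families over projective space]\label{thm:proj}
Let $0\leq\tau<N$, and let $T\subset\bP^N$ be empty or closed of codimension at least $\tau+2$. An admissible family over $\bP^N\setminus T$ is isotrivial if each singular point of each fiber has Tjurina number at most $\tau$.
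\end{thm}

Two questions remain open. We do not know whether Theorem~\ref{thm:var} extends to stable varieties with arbitrary singularities, since Section~\ref{sec:disc} uses critical values of a single local equation. We also do not know whether its bound is attained for $\tau(f)\geq7$.

\subsection{Outline of paper}
In Section~\ref{sec:iso} we construct isosingular curves. Along such a curve the local equation of a singular point spans a line bundle, and we show that this bundle has non-negative degree.

In Section~\ref{sec:disc} we show that the locus where the Milnor number jumps supports a Cartier divisor $P$. The result of Section~\ref{sec:iso} implies that $P$ has non-positive degree on isosingular curves. In Section~\ref{sec:vz} we construct Viehweg--Zuo sheaves with poles only along $P$.

The theorems are proved in Section~\ref{sec:proofs}. Suppose that the family varies along an isosingular curve. The Viehweg--Zuo sheaf yields an effective divisor of negative degree on this curve. We add a multiple of this divisor to the boundary and restrict to a log canonical place. This gives a counterexample of smaller dimension, and eventually a contradiction.

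Section~\ref{sec:cor} contains corollaries and examples.

\subsection{Acknowledgements of earlier work}
Section~\ref{sec:vz} follows the cyclic cover construction of Viehweg and Zuo \cite{VZ02}, in the form given to it by Popa and Schnell \cite{PS17}. The idea of treating singular fibers through the characteristic variety of a Hodge module is due to Park \cite{Par22}. We combine it with an inequality of L\^e, K.~Saito and Teissier \cite{LS73,Tei73}. The descending argument in Proposition~\ref{prop:big} is modeled on Campana and P\u aun \cite[Section 7]{CP19}, and cutting down to log canonical centers is a standard technique of the minimal model program.

For nodal curves, Proposition~\ref{prop:conormal} is the classical semi-negativity of the normal bundles of the boundary branches of $\overline{\sM}_g$, and Theorem~\ref{thm:proj} is probably folklore in that case. When the discriminant in Theorem~\ref{thm:var} is empty, we use \cite{Loh13}.

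\section{Isosingular curves}\label{sec:iso}
We work over $\bC$. Base varieties are irreducible and quasi-projective, and fibers have pure dimension $n\geq1$. Germs are understood in the analytic topology.

\subsection{Singularities and moduli}
\begin{notation}
Let $f:\sY\to B$ be admissible, and let $y$ be a singular point of the fiber $\sY_b$. Near $y$ the family is a hypersurface $\{G(x,b')=0\}$ in $\bC^{n+1}\times B$. We call $G$ a \emph{local equation}. With $g=G(\cdot,b)$ and its Jacobian ideal $J(g)$, the Milnor and Tjurina numbers are
\[
\mu(y)=\dim\bC\{x\}/J(g),\qquad \tau(y)=\dim\bC\{x\}/\bigl((g)+J(g)\bigr).
\]
Their sums over the singular points of a fiber are denoted by $\mu(\sY_b)$ and $\tau(\sY_b)$. Both are upper semicontinuous in $b$.
\end{notation}

We refer to \cite{GLS07} for the following facts. The miniversal deformation of $y$ has a smooth base of dimension $\tau(y)$, and it is simultaneously versal for the singular points of every nearby fiber. The analytic type of $y$ is determined by a finite jet of $g$. In particular, the singular points of a given type form a constructible subset of $\sY$.

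Admissible families are families of stable varieties. Stable varieties of fixed dimension and volume form a proper Deligne--Mumford stack with a projective coarse moduli space $\fM$, see \cite{Kol23}.

\begin{fact}[{\cite{Kol90,Fuj18}}]\label{fact:moduli}
For a sufficiently large and divisible integer $m$, which we fix, there is an ample $\bQ$-divisor $\lambda$ on $\fM$ with the following property. If $f:\sY\to B$ is a family with moduli map $\varphi:B\to\fM$, then $\omega_{\sY/B}^m$ is relatively very ample, the sheaf $f_*\omega^m_{\sY/B}$ is locally free and commutes with base change, and its determinant is $\bQ$-linearly equivalent to $\varphi^*\lambda$. This sheaf is nef if $B$ is projective.
\end{fact}

The stack has a finite cover by a scheme \cite[Th\'eor\`eme 16.6]{LMB00}. Hence every morphism from a normal variety $B$ to $\fM$ is induced by a family over a normal finite Galois cover $B'\to B$. We call the morphism \emph{admissible} if this family is admissible. The discriminant, the functions $\mu$ and $\tau$, and the next definition make sense for admissible morphisms as well.

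\subsection{Existence of isosingular curves}
\begin{defn}[Isosingular curve]
An irreducible complete curve $C\subset B$ is \emph{isosingular} if the list of analytic types of the singular points of $\sY_b$, counted with repetitions, is the same for all $b\in C$.
\end{defn}

\begin{lem}[Criterion for triviality]\label{lem:trivial}
Consider a deformation of an isolated hypersurface singularity $y$ over a disc. Suppose we are given branches of the relative singular locus through $y$, along each of which the analytic type is constant away from $y$. Let $y_1,\dots,y_r$ be the points of these branches over a small $t\neq0$. If $\sum\tau(y_i)\geq\tau(y)$, then the deformation is trivial.
\end{lem}
\begin{proof}
Let $\kappa:(\bC,0)\to(\bC^{\tau(y)},0)$ be a classifying map to the miniversal base. By versality, the Kodaira--Spencer map at $\kappa(t)$ is a surjection from $\bC^{\tau(y)}$ to the direct sum of the Tjurina algebras of the $y_i$. By assumption it is then bijective.

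Center the coordinates along the branch through $y_i$. The $l$-jets of $G(\cdot,t)$ then move in a single orbit of the contact group, so that
\[
\partial_tG\in(G)+J(G)+\mathfrak m^{l+1}
\]
for every $l$. Hence $\partial_tG$ vanishes in each of the Tjurina algebras. Thus $\kappa'(t)=0$, and $\kappa$ is constant.
\end{proof}

\begin{prop}\label{prop:exist}
Let $f:\sY\to B$ be an admissible family.
\begin{enumerate}
\item\label{it:loctriv} Over the normalization of an isosingular curve, the family is trivial near every singular point of a fiber.
\item\label{it:exist} If the discriminant is complete and non-empty, and if $\dim B>\tau(f)$, then the discriminant contains an isosingular curve.
\end{enumerate}
\end{prop}
\begin{proof}
We first consider a family over a smooth curve $\Gamma$ such that almost all fibers have the same list of singularities, with total Tjurina number $\tau$, and no fiber has larger total Tjurina number. By constructibility, the analytic type is generically constant on each component of the relative singular locus. Fix $t\in\Gamma$. For a singular point $y\in\sY_t$, let $\tau'(y)$ be the sum of the Tjurina numbers of the singular points close to $y$ on a nearby fiber. Then
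\[
\tau'(y)\leq\tau(y)\quad\text{and}\quad \sum_y\tau'(y)=\tau\geq\sum_y\tau(y).
\]
Thus $\tau'(y)=\tau(y)$ for all $y$, and the family is trivial near $y$ by Lemma~\ref{lem:trivial}. In particular all fibers have the same list of singularities. This proves (\ref{it:loctriv}).

For (\ref{it:exist}), choose $b$ with $\tau(\sY_b)=\tau(f)$. The classifying maps of the singular points of $\sY_b$ give a germ $(B,b)\to(\bC^{\tau(f)},0)$. Its zero fiber has positive dimension. Therefore the constructible set of points whose fiber has the same list of singularities as $\sY_b$ is infinite, and contains a dense open subset of an irreducible closed curve $C\subset B$. This curve lies in the discriminant, so it is complete. The first paragraph applies to its normalization.
\end{proof}

\subsection{The line bundle of local equations}
Let $f:\sY\to\Gamma$ be an admissible family over a smooth projective curve, and let $\sigma$ be a section consisting of singular points of the fibers. Then $\sE:=\sigma^*\Omega^1_{\sY/\Gamma}$ is locally free of rank $n+1$. We set
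\[
\sK_\sigma:=\det\sE\otimes\sigma^*\omega_{\sY/\Gamma}^{-1}.
\]
A local equation $G$ gives the local generator $[G]:=dx\otimes(\Res\frac{dx}{G})^{-1}$ of $\sK_\sigma$, where $dx=dx_0\wedge\dots\wedge dx_n$. This generator does not depend on the coordinates, and $[uG]=(u\circ\sigma)[G]$ for a unit $u$.

\begin{prop}\label{prop:conormal}
If the family is trivial near each point of $\sigma(\Gamma)$, then $\deg\sK_\sigma\geq0$.
\end{prop}
\begin{proof}
Fix an equation $g(x)$ of the singularity. Two local trivializations differ by coordinate changes $\phi_t$ with $\phi_t(0)=0$ and $g\circ\phi_t=u_t\,g$. The corresponding transition functions of $\det\sE$ and $\sK_\sigma$ are $\det\phi_t'(0)$ and $u_t(0)$. Let $\theta=(\partial_t\phi_t)\circ\phi_t^{-1}$, regarded as a vector field. Differentiating in $t$, we obtain a function $a$ with
\begin{equation}\label{eq:theta}
\theta(g)=a\,g,\qquad a(0)=\partial_t\log u_t(0),\qquad (\dv\theta)(0)=\partial_t\log\det\phi'_t(0).
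\end{equation}
If $g\notin J(g)$, then $a(0)=0$. In this case $\sK_\sigma$ has locally constant transition functions, and its degree is zero.

Now let $g\in J(g)$. By a theorem of K.~Saito \cite{Sai71} we may choose $g$ weighted homogeneous of degree one, with positive rational weights $w_i$. Set $\alpha:=\sum w_i$. By inversion of adjunction, the pair $(\bC^{n+1},\{g=0\})$ is log canonical. The weighted blow-up therefore shows that $\alpha\geq1$.

The vector field $\theta-a\sum w_ix_i\partial_i$ annihilates $g$. The partial derivatives $g_i$ form a regular sequence, so this field is a combination of the fields $g_i\partial_j-g_j\partial_i$ with holomorphic coefficients. The divergence of such a combination vanishes at the origin. Hence $(\dv\theta)(0)=\alpha\,a(0)$, and \eqref{eq:theta} gives
\[
\deg\sE=\alpha\deg\sK_\sigma,\qquad \deg\sigma^*\omega_{\sY/\Gamma}=(\alpha-1)\deg\sK_\sigma .
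\]
The bundle of $1$-jets of $\omega^m_{\sY/\Gamma}$ along $\sigma$ is an extension of $\sigma^*\omega^m_{\sY/\Gamma}$ by $\sE\otimes\sigma^*\omega^m_{\sY/\Gamma}$. By Fact~\ref{fact:moduli} it is a quotient of the nef bundle $f_*\omega^m_{\sY/\Gamma}$. Taking degrees, we find
\[
\bigl((n+2)m(\alpha-1)+\alpha\bigr)\deg\sK_\sigma\geq0.
\]
The first factor is positive, and the assertion follows.
\end{proof}

\section{The jumping divisor of the Milnor number}\label{sec:disc}
In the proof of Theorem~\ref{thm:curve} we will pass to bases over which every fiber is singular. We therefore need a substitute for the discriminant divisor.

Let $f:\sY\to B$ be an admissible family over a normal variety, and let $G$ be a local equation at a singular point $y\in\sY_b$. The critical space $\{\partial_xG=0\}$ is finite and flat of degree $\mu(y)$ over a neighborhood of $b$. The characteristic polynomial of multiplication by $G$ on its structure sheaf has holomorphic coefficients. Its roots are the critical values of $G(\cdot,b')$, and the multiplicity of the root zero is the total Milnor number of $\sY_{b'}$ near $y$.

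\begin{notation}
Let $k(y)$ be the number of non-zero roots for general $b'$ near $b$, counted with multiplicities. It does not depend on $G$. Let $p_G$ be the elementary symmetric function of degree $k(y)$ in the roots.
\end{notation}

Thus $p_G$ is a holomorphic function near $b$, and its value at a general point is the product of the non-zero critical values. It vanishes exactly where the total Milnor number near $y$ exceeds its general value.

\begin{lem}[Change of the equation]\label{lem:unit}
If $u$ is a unit at $y$, then $p_{uG}/p_G$ is a unit at $b$ with value $u(y)^{k(y)}$.
\end{lem}
\begin{proof}
Write $u=e^w$ and $k=k(y)$. Set $G_z=e^{zw}G$ for $z$ in a neighborhood of $[0,1]\subset\bC$. The Milnor number of a hypersurface does not depend on its equation. By compactness of $[0,1]$, there is thus a ball around $y$ in which every $G_z(\cdot,b)$ has $y$ as its only critical point, and in which $G_z(\cdot,b')$ has $\mu(y)$ critical points for all $b'$ near $b$.

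Fix $b'$ with $p_G(b')\neq0$. For every $z$, exactly $k$ critical points $x_1(z),\dots,x_k(z)$ lie off the zero fiber. Outside a discrete set they are locally holomorphic in $z$. Since they are critical points, the chain rule gives
\[
\frac{d}{dz}\log G_z(x_i(z),b')=w(x_i(z),b').
\]
Summing and integrating, we obtain
\[
\frac{p_{uG}(b')}{p_G(b')}=\exp\int_0^1\sum_{i=1}^k w(x_i(z),b')\,dz .
\]
The right hand side is bounded and tends to $u(y)^k$ as $b'\to b$. As $B$ is normal, the quotient extends holomorphically.
\end{proof}

\begin{prop}[Jumping divisor]\label{prop:jump}
Let $B$ be a normal variety with an admissible morphism to $\fM$. Then there is an effective Cartier divisor $P$ on $B$ such that
\begin{enumerate}
\item the support of $P$ is the set where $\mu$ exceeds its general value, and
\item $P\cdot C\leq0$ for every isosingular curve $C\subset B$.
\end{enumerate}
\end{prop}
\begin{proof}
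Assume first that the morphism comes from a family. Near $b$ we define $P$ by the product of the functions $p_G$ over all singular points of $\sY_b$. Any two local equations differ by a coordinate change over $B$ and a unit, so Lemma~\ref{lem:unit} shows that the divisor is independent of the choices. At a nearby point $b'$, the critical points off the zero fiber contribute a unit. Hence the local definitions glue. The support is the Zariski closed set described in (1). So $P$ is an algebraic Weil divisor, and it is Cartier because it is analytically Cartier.

Let $\gamma:\Gamma\to C$ be the normalization of an isosingular curve. By Proposition~\ref{prop:exist}(\ref{it:loctriv}), after replacing $\Gamma$ by a finite \'etale cover, the singular points of the fibers form disjoint sections $\sigma_1,\dots,\sigma_r$. Let $G$ be a local equation at $\sigma_i(t_0)$. For $t$ near $t_0$ the point $\sigma_i(t)$ has the same Milnor number, so it is the only critical point of $G(\cdot,\gamma(t))$ nearby. Hence $k_i:=k(\sigma_i(t))$ is constant, and the same function $p_G$ serves at all these points. Comparing transition functions by Lemma~\ref{lem:unit}, we get
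\[
\gamma^*\sO_B(-P)\cong\bigotimes_i\sK_{\sigma_i}^{k_i}.
\]
Now (2) follows from Proposition~\ref{prop:conormal}.

In general, choose a normal finite Galois cover $q:B'\to B$ that carries a family, with jumping divisor $P'$. Let $P$ be the norm of $P'$. Then $q^*P$ is the sum of the Galois conjugates of $P'$. Every curve in $B'$ over $C$ is isosingular, so $P$ has both properties.
\end{proof}

\section{Viehweg--Zuo sheaves for constant Milnor number}\label{sec:vz}
The goal of this section is the following result.

\begin{thm}[Existence of Viehweg--Zuo sheaves]\label{thm:vz}
Let $f:\sY\to W$ be an admissible family over a smooth projective variety. Let $S\subset W$ be a reduced snc divisor such that $\mu$ is constant on $W^\circ:=W\setminus S$, and let $\sA=(\det f_*\omega^m_{\sY/W})^a$ with $a\geq1$. Then there are $k\geq0$ and a non-zero coherent subsheaf $\sF\subset\Omega^1_W(\log S)^{\otimes k}$ such that
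\[
c_1(\sF)-\rk\sF\cdot\bigl(c_1(\sA)-S\bigr)
\]
is pseudo-effective.
\end{thm}

\subsection{Hodge modules}
For a smooth projective variety $Q$ let $\sR_Q=\Sym\sT_Q$. We view $\sR_Q$-modules as sheaves on the cotangent bundle $T^*Q$. Let $h:Z\to Q$ be a morphism, where $Z$ is smooth and projective of pure dimension $d$, and let $E\subset Z$ be a reduced snc divisor. We denote by $\sC(Z,E/Q)$ the complex of graded modules with terms
\[
\sC^{i}=\Omega_Z^{d+i}(\log E)\otimes h^*\sR_Q(i),\qquad -d\leq i\leq0,
\]
and differential $\sum_j(dh_j\wedge\cdot)\otimes\partial_j$ in local coordinates on $Q$. Its part of degree zero is $\omega_Z(E)$.

\begin{fact}[{M.~Saito \cite[2.3, 5.3.1]{Sai88}, \cite[2.14, 3.11]{Sai90}}]\label{fact:direct}
Up to a shift of the grading, $R^ih_*\sC(Z,E/Q)$ is the graded module $\gr^F$ of the mixed Hodge module $\sH^ih_+\omega_Z(*E)$. It is coherent on $T^*Q$, and its support lies in the micro-support of $R(h|_{Z\setminus E})_*\bQ$. For $E=0$ these Hodge modules are pure and polarizable, and they decompose by strict support. Morphisms of mixed Hodge modules are strict for $F$.
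\end{fact}

\begin{fact}\label{fact:pure}
Let $(\sM,F)$ be the filtered left $\sD$-module of a polarizable pure Hodge module with strict support $W$.
\begin{enumerate}
\item\label{it:cm} The sheaf $\gr^F\sM$ on $T^*W$ is Cohen--Macaulay of pure dimension $\dim W$ \cite[5.1.13]{Sai88}.
\item\label{it:lattice} Near a general point of a prime divisor, the Deligne lattice $\sV\subset\sM$ with residues in $(-1,0]$ contains the lowest piece of $F$ and is stable under logarithmic vector fields. The subsheaf $\gr^F\sV\subset\gr^F\sM$ is locally free over $\sO_W$ \cite[3.2.2]{Sai88}, \cite[3.b]{Sai90}.
\item\label{it:pw} The dual of the kernel of $\gr_p^F\sM\to\gr^F_{p+1}\sM\otimes\Omega^1_W$ is weakly positive for every $p$ \cite[Theorem A]{PW16}.
\end{enumerate}
\end{fact}

\subsection{Fiber products of the family}
We keep the assumptions of Theorem~\ref{thm:vz}. For $s\geq1$, let $Y$ be the $s$-fold fiber product of $\sY$ over $W$, and let $Y^\circ\subset Y$ be the dense open set where $Y\to W$ is smooth. Choose a projective resolution $\pi:\tilde Y\to Y$ which is an isomorphism over $Y^\circ$, such that $E:=\tilde Y\setminus Y^\circ$ is an snc divisor. Let $\tilde f:\tilde Y\to W$ be the induced map. Finally, embed $Y$ over $W$ into the product $Q$ of $W$ with a projective space, and let $j:Y^\circ\to Q$ be the inclusion.

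\begin{lem}\label{lem:micro}
Over $W^\circ$, the micro-support of $Rj_*\bQ$ contains no non-zero covector pulled back from $W$.
\end{lem}
\begin{proof}
By Verdier duality we may replace $Rj_*\bQ$ with $j_!\bQ$. The assertion is local and does not depend on the embedding over $W$. We may thus assume that $Y$ is given by equations $G_i(x^{(i)},w)=0$ for $i=1,\dots,s$, where $w$ denotes coordinates on $W^\circ$. We claim that each $G=G_i$ satisfies
\begin{equation}\label{eq:ls}
|\partial_wG|\leq\mathrm{const}\cdot|\partial_xG| .
\end{equation}
This is clear at a smooth point of a fiber. At a singular point it is the inequality of \cite{LS73,Tei73}, whose proof we recall.

As $\mu$ is constant, all critical points of $G(\cdot,w)$ lie on the zero fiber. By the theorem of Gabrielov, Lazzeri and L\^e \cite{Le73}, a small deformation with only one critical value has only one critical point. Taking traces, we see that this point depends holomorphically on $w$. So we may assume that the critical locus is $\{x=0\}$.

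The ideal $J=(\partial_xG)$ is generated by a regular sequence, so its blow-up has exceptional set $\{x=0\}\times\bP^n$. Hence every exceptional divisor on the normalized blow-up dominates the $w$-space. At a general point of such a divisor there are coordinates $(w,z,e)$ in which $G$ is a power of $e$. Differentiating with $z$ and $e$ fixed gives
\[
0=\partial_{w_l}G+\sum_\nu\partial_{x_\nu}G\cdot\partial x_\nu/\partial w_l .
\]
By normality, $\partial_{w_l}G$ lies in the pullback of $J$ everywhere. Since the blow-up is proper, \eqref{eq:ls} follows.

The sheaf $j_!\bQ$ has a finite resolution by sums of constant sheaves $\bQ_Z$. Here $Z$ is obtained by imposing, for each $i$, either $G_i=0$ or, at a singular point, $x^{(i)}=0$. By \cite[Corollary 6.4.4]{KS90}, every covector in the micro-support of $\bQ_Z$ is a limit of linear combinations of the differentials of these equations, taken at nearby points. The groups of variables $x^{(i)}$ are disjoint, so \eqref{eq:ls} shows that all these covectors $\xi$ satisfy $|\xi_w|\leq\mathrm{const}\cdot\sum_i|\xi_{x^{(i)}}|$. This proves the lemma.
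\end{proof}

\begin{cor}\label{cor:finite}
For every line bundle $\sB$ on $Y$, the graded module
\[
R^0\tilde f_*\bigl(\pi^*\sB^{-1}\otimes\sC(\tilde Y,E/W)\bigr)
\]
vanishes over $W^\circ$ in all large degrees.
\end{cor}
\begin{proof}
The terms of $\sC(\tilde Y,E/Q)$ are locally free over the pullback of $\sR_Q$, and $\sC(\tilde Y,E/W)$ is obtained from this complex by tensoring with the pullback of $\sR_W$. By the projection formula, $R\pi_*\sC(\tilde Y,E/W)$ is the derived restriction of $R\pi_*\sC(\tilde Y,E/Q)$ to the subbundle $Q\times_WT^*W$ of $T^*Q$. By Fact~\ref{fact:direct} and Lemma~\ref{lem:micro}, its cohomology sheaves are coherent, and over $W^\circ$ they are supported on the zero section. So they vanish there in large degrees. Tensor with $\sB^{-1}$ and push forward to $W$.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:vz}}
\subsubsection*{Step 1: The cyclic cover}
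Let $r$ be the rank of $f_*\omega^m_{\sY/W}$, and take $s=ram$. The determinant of a bundle of rank $r$ embeds into its $r$th tensor power. Thus $\sA^m$ embeds into the $s$th tensor power of $f_*\omega^m_{\sY/W}$, which is the direct image of $\omega^m_{Y/W}$. Let $\sB$ be the tensor product of $\omega_{Y/W}$ with the pullback of $\sA^{-1}$. Then $\sB^m$ has a non-zero section.

Extract an $m$th root of this section over a component of $\tilde Y$ on which it does not vanish, and resolve. We obtain a smooth projective variety $Z$, a generically finite morphism $\rho:Z\to\tilde Y$ such that $E_Z:=\rho^{-1}(E)$ is snc, and a non-zero map $\rho^*\pi^*\sB^{-1}\to\sO_Z$. Together with the pullback of forms, this map gives a morphism of complexes
\begin{equation}\label{eq:cyclic}
\rho^*\bigl(\pi^*\sB^{-1}\otimes\sC(\tilde Y,E/W)\bigr)\longrightarrow\sC(Z,E_Z/W).
\end{equation}

The morphism $Y\to W$ is flat with Gorenstein slc fibers. By inversion of adjunction \cite[Chapter 4]{Kol23}, the space $Y$ is slc, and it remains slc after adding the preimage of any germ of a smooth divisor in $W$. In particular $\pi^*\omega_Y\subset\omega_{\tilde Y}(E)$, that is,
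\begin{equation}\label{eq:section}
\tilde f^*(\sA\otimes\omega_W)\subset\pi^*\sB^{-1}\otimes\omega_{\tilde Y}(E).
\end{equation}
Composing with \eqref{eq:cyclic}, we get a non-zero map $\eta$ from the pullback of $\sA\otimes\omega_W$ to $\omega_Z(E_Z)$.

\subsubsection*{Step 2: Residues}
If $\eta$ does not vanish along some component of $E_Z$, we take the residue on this component, and we repeat this as long as possible. We arrive at a stratum $Z'$ of $(Z,E_Z)$, possibly $Z$ itself, with induced snc divisor $E'$. The iterated residue of $\eta$ is non-zero and takes values in $\omega_{Z'}\subset\omega_{Z'}(E')$. Let $h:Z'\to W$ be the induced map.

We claim that $h$ is surjective. Otherwise, $h(Z')$ lies near its general point in a smooth divisor $\{t=0\}$. Let $\omega$ be a local generator of $\omega_Y$. By the slc property above, $\omega/t$ has at most a simple pole along every divisor over $Z$. On the other hand, $\eta$ does not vanish along $Z'$, so $\omega$ generates $\omega_Z(E_Z)$ at the generic point of $Z'$. Then $\omega/t$ has a pole of order at least two along the divisor obtained by blowing up $Z'$. This contradiction proves the claim.

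The residue is a morphism of complexes $\sC(Z,E_Z/W)\to\sC(Z',E'/W)$. With \eqref{eq:section} and \eqref{eq:cyclic} we obtain maps of graded $\sR_W$-modules
\[
\sA\otimes\omega_W\otimes\sR_W\to R^0\tilde f_*\bigl(\pi^*\sB^{-1}\otimes\sC(\tilde Y,E/W)\bigr)\to R^0h_*\sC(Z',E'/W).
\]
Let $\sG$ be the image of the composition. By Corollary~\ref{cor:finite}, it vanishes over $W^\circ$ in large degrees. It is generated by
\[
\sG_0\cong\sA\otimes\omega_W\subset h_*\omega_{Z'}.
\]

The sheaf $h_*\omega_{Z'}$ is torsion free, so it belongs to the summand of $\sH^0h_+\omega_{Z'}$ with strict support $W$. Let $\sM$ be the image of this summand in $\sH^0h_+\omega_{Z'}(*E')$. It is a polarizable pure Hodge module with strict support $W$, and strictness gives $\sG\subset\gr^F\sM$. From now on we tensor with $\omega_W^{-1}$ and use left modules. Then $\sG_0\cong\sA$ lies in the lowest piece of $F$.

\subsubsection*{Step 3: Construction of the sheaf}
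Let $\sH_k\subset\sG_k$ be the image of $\sA\otimes\Sym^k\sT_W(-\log S)$. Over $W^\circ$, the $\sO_W$-torsion of $\sG$ is a submodule of $\gr^F\sM$ supported on a proper closed subset of the zero section. It vanishes by Fact~\ref{fact:pure}(\ref{it:cm}). Near a general point of $S$, each $\sH_k$ lies in the locally free sheaf $\gr^F\sV$ of Fact~\ref{fact:pure}(\ref{it:lattice}). Thus all $\sH_k$ are torsion free outside a fixed closed set of codimension two, which we ignore.

Let $k$ be maximal with $\sH_k\neq0$. Since $\sT_W(-S)\subset\sT_W(-\log S)$, the sheaf $\sH_k(-S)$ is annihilated by $\sT_W$. By Fact~\ref{fact:pure}(\ref{it:pw}), its dual $\sH_k^\vee(S)$ receives a generically surjective map from a weakly positive sheaf. Therefore $c_1(\sH_k^\vee(S))$ is pseudo-effective. Dualizing the surjection that defines $\sH_k$, we obtain
\[
\sF:=\sA\otimes\sH_k^\vee\subset\Omega^1_W(\log S)^{\otimes k}.
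\]
As $c_1(\sF)-\rk\sF\cdot(c_1(\sA)-S)=c_1(\sH_k^\vee(S))$, the proof is complete. \qed

\section{Families over log Fano varieties}\label{sec:proofs}
\subsection{General strategy and setup}
The condition that $-(K_X+\Delta)$ is nef does not survive our induction. We replace it with the following setup, in which the defect is measured by a divisor $L$.

\begin{setup}\label{setup}
Let $h:V\to B$ be a projective surjective morphism with connected fibers between normal varieties, with $\dim B\geq1$. We are given
\begin{enumerate}
\item an admissible family over $V$ whose moduli map is the composition of $h$ with a quasi-finite morphism $B\to\fM$,
\item an effective $\bR$-divisor $\Delta$ on $V$ such that $K_V+\Delta$ is $\bR$-Cartier,
\item an $\bR$-Cartier divisor $L$ on $B$ such that $M:=h^*L-(K_V+\Delta)$ has non-negative degree on all complete curves.
\end{enumerate}
We denote by $P$ the divisor on $B$ given by Proposition~\ref{prop:jump}. We say that $(V,\Delta)$ is lc over the generic point of a subvariety of $B$ if the image of the non-lc locus does not contain this subvariety.
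\end{setup}

We first show that $L+P$ is big. We then deduce that $L$ is positive on isosingular curves.

\subsection{Bigness}
We use the following result of Campana and P\u aun.

\begin{thm}[{\cite[Theorem 1.3]{CP19}}]\label{thm:cp}
Let $W$ be a smooth projective variety of dimension $d$. Let $\Theta$ be an snc $\bQ$-divisor with coefficients in $[0,1]$ such that $K_W+\Theta$ is pseudo-effective, and let $S\leq\Theta$ be reduced. If $k\geq1$ and $\sF\subset\Omega^1_W(\log S)^{\otimes k}$, then $kd^{k-1}(K_W+\Theta)-c_1(\sF)$ is pseudo-effective.
\end{thm}

Indeed, on an adapted cover the pullback of $\sF$ lies in the $k$th tensor power of the orbifold cotangent bundle. By the cited theorem, the quotient has non-negative degree on the pullback of every movable class. The statement above then follows from \cite{BDPP13}.

\begin{prop}\label{prop:big}
In Setup~\ref{setup}, assume that $B$ is projective and that $(V,\Delta)$ is lc over the generic point of $B$. Then $L+P$ is big.
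\end{prop}
\begin{proof}
Let $\nu:W\to V$ be a log resolution of $(V,\Delta+h^*P)$, and set $g=h\circ\nu$. Write $K_W+\Delta_W=\nu^*(K_V+\Delta)$ and $S=(g^*P)_{\mathrm{red}}$. The pullback $\lambda_B$ of $\lambda$ to $B$ is ample. Choose an integer $a\geq1$ such that $A:=a\lambda_B-P$ is ample.

Since $S\leq g^*P$, Theorem~\ref{thm:vz} gives a subsheaf $\sF\subset\Omega^1_W(\log S)^{\otimes k}$ such that $c_1(\sF)-g^*A$ is pseudo-effective. We have $k\geq1$, because $-g^*A$ is not pseudo-effective. Set $c:=k(\dim W)^{k-1}$.

Let $\Theta$ be the divisor with coefficient one along $S$, whose other coefficients are those of $\Delta_W$ truncated to $[0,1]$. For $t\in\bR$ set
\[
\xi_t:=K_W+\Theta+\nu^*M+t\,g^*A=g^*(L+tA)+\Theta-\Delta_W .
\]
By the lc assumption, no component of the negative part of $\Theta-\Delta_W$ dominates $B$. Hence $\xi_t$ is pseudo-effective for large $t$.

Suppose that $t\geq0$ and that $\xi_t$ is pseudo-effective. The class $\nu^*M+tg^*A$ is nef. After adding a small ample class, we can write it as a combination of general very ample divisors with coefficients in $(0,1)$. Add this combination to $\Theta$, and increase the irrational coefficients slightly. We obtain an snc $\bQ$-divisor $\Theta'\geq S$ with coefficients in $[0,1]$ such that $K_W+\Theta'$ is pseudo-effective and arbitrarily close to $\xi_t$. By Theorem~\ref{thm:cp} and passage to the limit, $c\,\xi_t-c_1(\sF)$ is pseudo-effective. Therefore $\xi_{t-1/c}$ is pseudo-effective.

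Starting from a large integer multiple of $1/c$, we conclude that $\xi_{-1/c}$ is pseudo-effective. Since $\Delta$ is effective, we have $\Theta-\Delta_W\leq g^*P$ up to a $\nu$-exceptional divisor. It follows that $h^*(L+P-\frac1cA)$ is pseudo-effective, and hence so is $L+P-\frac1cA$, see \cite[II.5.6]{Nak04}.
\end{proof}

\subsection{Positivity on isosingular curves}
\begin{prop}\label{prop:positive}
In Setup~\ref{setup}, let $C\subset B$ be an isosingular curve such that $(V,\Delta)$ is lc over the generic point of $C$. Assume that $B$ is projective, or that the discriminant of $B$ is complete and contains $C$. Then $L\cdot C>0$.
\end{prop}
\begin{proof}
Suppose not, and choose a counterexample with $\dim V$ minimal. We first prove that
\begin{equation}\label{eq:min}
R\cdot C>0\quad\text{for all effective $\bR$-Cartier divisors $R$ with $C\subset\Supp R$.}
\end{equation}
Assume that $R\cdot C\leq0$ for such a divisor $R$ on $B$. Let $c\geq0$ be the largest number such that $(V,\Delta+c\,h^*R)$ is lc over the generic point of $C$. This number is finite, and the pair is not klt over the generic point of $C$.

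We take a dlt blow-up, which exists for arbitrary effective $\bR$-divisors by \cite[Theorem 3.9]{Fuj21}. This is a projective birational morphism $\nu:\tilde V\to V$ from a $\bQ$-factorial variety with
\[
K_{\tilde V}+\tilde\Delta=\nu^*(K_V+\Delta+c\,h^*R),\qquad\tilde\Delta\geq0,
\]
such that $(\tilde V,\tilde\Delta)$ becomes dlt when all coefficients greater than one are replaced with one. Over the generic point of $C$, the pair $(\tilde V,\tilde\Delta)$ is dlt but not klt. So $\tilde\Delta$ has a component $V'$ with coefficient one whose image in $B$ contains $C$.

As a component of the reduced part of a dlt boundary, $V'$ is normal. Adjunction \cite[Chapter 4]{Kol13} gives an effective divisor $\Delta'$ with
\[
K_{V'}+\Delta'=(K_{\tilde V}+\tilde\Delta)|_{V'},
\]
and $(V',\Delta')$ is lc wherever $(\tilde V,\tilde\Delta)$ is. Let $V'\to B'\to B$ be the Stein factorization, let $L'$ be the pullback of $L+cR$ to $B'$, and let $C'\subset B'$ be a curve over $C$. These data satisfy Setup~\ref{setup}, since the new divisor $M$ is the pullback of the old one. They also satisfy the assumptions of the proposition, because $B'\to B$ is finite. But $L'\cdot C'\leq0$ and $\dim V'<\dim V$. This contradicts minimality and proves \eqref{eq:min}.

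By Proposition~\ref{prop:jump} we have $P\cdot C\leq0$. So \eqref{eq:min} shows that $C\not\subset\Supp P$, that is, the general value of $\mu$ on $B$ equals its value on $C$. If $C$ lies in the discriminant, then the discriminant is all of $B$. Thus $B$ is projective under either assumption.

By Proposition~\ref{prop:big} we can now write $L+P\sim_\bR A+R$ with $A$ ample and $R$ effective. Then
\[
R\cdot C=L\cdot C+P\cdot C-A\cdot C<0 .
\]
Hence $C\subset\Supp R$, in contradiction to \eqref{eq:min}.
\end{proof}

\subsection{Proof of Theorems \ref*{thm:var} and \ref*{thm:curve}}
\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $\overline V$ be the normalization of the closure of the graph of the moduli map in $X\times\fM$. It contains $U$ as an open subset. Let $h:\overline V\to\overline B$ and $\overline B\to\fM$ be the Stein factorization of the second projection. We have $\dim\overline B=\Var(f)$, and we may assume that this number is positive. Set
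\[
B:=\overline B\setminus h(\overline V\setminus U),\qquad V:=h^{-1}(B)\subset U .
\]
If $U=X$, then $B=\overline B$. In general, let $\Phi$ be a fiber of $h$ that meets $D$. The family is isotrivial on $\Phi\cap U$, so $\Phi\cap U=\Phi\cap D$. This set is open in $\Phi$ and complete. Since $\Phi$ is connected, we get $\Phi\subset D$. Thus $B$ contains $h(D)$, and the complete set $h(D)$ is the discriminant of $B$.

In both cases $B$ is non-empty, and we are in Setup~\ref{setup} with the lc pair $(V,\Delta|_V)$ and $L=0$. By Proposition~\ref{prop:positive} there is no isosingular curve in $h(D)$, and none in $B$ if $U=X$. This proves (1).

If $D$ is non-empty, apply Proposition~\ref{prop:exist}(\ref{it:exist}) to a finite cover of $B$ that carries a family. It gives $\dim B\leq\tau(f)$. If $D$ is empty, then $U=X$ and every curve in the projective variety $B$ is isosingular. This is impossible for $\dim B>0$, so (2) holds in this case too.
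\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
If the discriminant is non-empty, apply Theorem~\ref{thm:curve}. Otherwise the family is smooth. After adding the singular locus of $X$ to $T$, it is isotrivial by \cite[Theorem 1.1]{Loh13}.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:proj}}
Two general points of $\bP^N$ lie in a linear subspace of dimension $\tau+1$ that avoids $T$. We may therefore assume that $T$ is empty.

We claim that $\mu$ is constant. Let $\Sigma\subset\sY$ be the set of singular points $y$ of fibers with $k(y)>0$. Locally, $\Sigma$ is the zero set of $G$ on those components of the critical space on which $G$ does not vanish identically. So $\Sigma$ is a closed analytic, hence algebraic, subset. If $\mu$ is not constant, then $\Sigma$ is non-empty. Choose $y\in\Sigma$ with $\tau(y)$ maximal.

Since $\tau(y)<N$, the classifying map $(\bP^N,f(y))\to(\bC^{\tau(y)},0)$ has a zero fiber of positive dimension. Over each point of this fiber there is a singular point of the same type as $y$. It is the only critical point nearby, so it has the same value of $k$. Thus infinitely many points of $\Sigma$ have the type of $y$. By constructibility, there is a non-constant morphism $\sigma:\Gamma\to\Sigma$ from a smooth projective curve whose general value has this type. The morphism $\gamma:=f\circ\sigma$ is non-constant, because $\Sigma$ is finite over $\bP^N$.

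By the maximality of $\tau(y)$ and Lemma~\ref{lem:trivial}, the pullback of the family to $\Gamma$ is trivial near each point of the section $\sigma$. Proposition~\ref{prop:conormal} gives $\deg\sK_\sigma\geq0$. As in the proof of Proposition~\ref{prop:jump}, the number $k=k(\sigma(t))>0$ is constant.

For a local equation $G$ at $\sigma(t)$, the function $p_G$ vanishes at $\gamma(t)$. Let $e\geq1$ be the minimum over $t\in\Gamma$ of its order of vanishing. By Lemma~\ref{lem:unit}, sending $[G]^k$ to the Taylor term of order $e$ of $p_G$ defines a non-zero homomorphism
\[
\sK_\sigma^k\longrightarrow\Sym^e\gamma^*\Omega^1_{\bP^N}.
\]
This is impossible, since $\gamma^*\sT_{\bP^N}$ is ample. The claim follows.

Suppose that the family is not isotrivial. The Stein factorization $\bP^N\to B$ of the moduli map then satisfies Setup~\ref{setup} with $\Delta=0$ and $L=0$. By the claim we have $P=0$, and this contradicts Proposition~\ref{prop:big}. \qed

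\section{Corollaries and examples}\label{sec:cor}
Kebekus and Kov\'acs \cite{KK08} proposed to bound the variation of a smooth family by the Kodaira dimension of its base. Over good minimal models, the Tjurina number is a sufficient correction term for singular families.

\begin{cor}
Let $f$ be an admissible family over $X$, where $(X,\Delta)$ is a projective lc pair and $\Delta$ is an effective $\bQ$-divisor.
\begin{enumerate}
\item If $K_X+\Delta$ is semiample, then $\Var(f)\leq\kappa(K_X+\Delta)+\tau(f)$.
\item If the moduli map is finite, then $(K_X+\Delta)\cdot C>0$ for every isosingular curve $C$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem~\ref{thm:curve} to a general fiber of the Iitaka fibration. For (2), apply Proposition~\ref{prop:positive} with $V=B=X$ and $L=K_X+\Delta$.
\end{proof}

The next statement covers all families of stable curves and of canonical models of surfaces.

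\begin{cor}[Simple singularities]\label{cor:simple}
Let $(X,\Delta)$ be as in Theorem~\ref{thm:curve}, and let $f$ be an admissible family over $X$ whose fibers have only singularities of type $A$, $D$ or $E$. Then the total Milnor number of the fibers takes at least $\Var(f)+1$ different values. In particular,
\[
\Var(f)\leq\max_x\mu(\sY_x)-\min_x\mu(\sY_x).
\]
\end{cor}
\begin{proof}
Simple singularities satisfy $\mu=\tau$, and there are only finitely many types with given Milnor number. By the first paragraph of the proof of Proposition~\ref{prop:exist}, a complete curve on which $\mu$ is constant is therefore isosingular.

Let $X\to B$ be the Stein factorization of the moduli map. By Proposition~\ref{prop:positive}, $\mu$ is not constant on any closed subvariety $B_i\subset B$ of positive dimension. Proposition~\ref{prop:jump}, applied to the normalization of $B_i$, gives a subvariety $B_{i+1}\subset B_i$ of codimension one on which the general value of $\mu$ is larger. Starting with $B_0=B$, we find $\dim B+1$ different values.
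\end{proof}

\begin{ex}
Fix a smooth curve of genus two with $v$ marked points. Fix also a general pencil of plane cubics and one of its base points. At each marked point, attach a member of the pencil along this base point. We obtain a family of stable curves over $(\bP^1)^v$ with variation $v$. Its fibers have between $v$ and $2v$ nodes. So Corollary~\ref{cor:simple} is sharp for every $v$, and the bound of Theorem~\ref{thm:var} cannot be improved by more than a factor of two.
\end{ex}

\begin{ex}\label{ex:linear}
Let $n\geq2$ and $1\leq\tau\leq6$, and let $\bP^N$ be the space of hypersurfaces of large degree in $\bP^{n+1}$. By Arnold's classification \cite{AGV85}, having a simple singularity with Tjurina number $l$ is a condition of codimension $l$, and having a non-simple singularity is a condition of codimension seven. For large degree, these conditions are independent at up to seven points. Let $T\subset\bP^N$ be the closed set of hypersurfaces that have a non-simple singularity or total Tjurina number greater than $\tau$. Then $T$ has codimension $\tau+1$, and the universal family is admissible over $\bP^N\setminus T$.

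A general linear subspace $\bP^\tau$ avoids $T$. The family over it has smooth and singular fibers, so its moduli map is non-constant and hence finite. This family attains the bound of Theorem~\ref{thm:var}, and it shows that the hypothesis $\tau<N$ in Theorem~\ref{thm:proj} is needed.

The family over $\bP^N\setminus T$ has $\tau(f)=\tau$, and its variation tends to infinity with the degree. So the condition on the discriminant in Theorem~\ref{thm:var} cannot be omitted, and for $\tau\leq6$ the codimension in Theorem~\ref{thm:proj} cannot be lowered.
\end{ex}

\end{document}
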